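\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Lens space and prism surgeries with a short core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $p$-surgery on a knot of genus $g$ in $S^3$ is a lens space or a prism manifold. We show that the knot is doubly primitive or primitive/Seifert, respectively, whenever a core of that manifold meets a minimal genus Seifert surface in fewer than $p-2g$ points.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $E(K)$, and let $p\ge 2$ be an integer. We write $K(p)$ for the result of \textit{Dehn surgery} on $K$ with slope $p$. The core $K^*$ of the attached solid torus is the \textit{dual knot}. A basic problem is to describe all the surgeries for which $\pi_1(K(p))$ is cyclic or finite.

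There is a conjectural answer. Suppose that $K$ lies on a genus two Heegaard surface of $S^3$ with surface slope $p$, and attach a $2$-handle along $K$ to each of the two handlebodies. If both results are solid tori, then $K$ is \textit{doubly primitive} in the sense of Berge \cite{Berge}. If one is a solid torus and the other is Seifert fibered over the disk with at most two exceptional fibers, then $K$ is \textit{primitive/Seifert} in the sense of Dean \cite{Dean}. It is expected that every cyclic surgery on a hyperbolic knot arises in the first way, and every finite surgery in the second. See \cite[Problem 1.77]{Kirby} and \cite{IchiharaJong}.

Ichihara and Jong \cite{IchiharaJong} found all such surgeries on hyperbolic Montesinos knots. The cyclic conjecture is known for surgeries that take place in a solid torus and return a solid torus, by Gabai \cite{GabaiTori}, and for $p\ge 4g(K)-1$, by Baker \cite{Baker}. More recently it was proved for knots of tunnel number one by Li, Moriah and Pinsky \cite{LMP}, and for knots of genus at most five by Schmalian and Sivek \cite{SchmalianSivek}. Greene \cite{Greene} determined which lens spaces occur, and the same problem for prism manifolds is treated in \cite{Prism} and its sequels. These realization theorems do not identify the knots.

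In this paper we give a criterion which applies to lens spaces and prism manifolds alike. A lens space is the union of two solid tori. A prism manifold is the union of a solid torus and the orientable twisted $I$-bundle over the Klein bottle. In either case we call the core curve of such a solid torus a \textit{core} of the manifold. A knot in $E(K)$ may be viewed both in $S^3$ and in $K(p)$.

\begin{theorem}\label{MainThm}
Let $\Sigma$ be a Seifert surface of genus $g$ for a knot $K$ in $S^3$. Let $C$ be a knot in $E(K)$ which meets $\Sigma$ transversely in $k$ points.
\begin{enumerate}
\item If $K(p)$ is a lens space with core $C$ and $k\le p-2g$, then $K$ is doubly primitive with surface slope $p$.
\item If $K(p)$ is a prism manifold with core $C$ and $k<p-2g$, then $K$ is primitive/Seifert with surface slope $p$. Moreover $K$ bounds a once-punctured Klein bottle with boundary slope $p$.
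\end{enumerate}
\end{theorem}

Nothing is assumed about the knot type of $C$ in $S^3$, or about the tunnel number or the symmetries of $K$. When $C$ is unknotted in $S^3$, the numerical condition can be dropped. This gives a counterpart of Gabai's theorem for prism manifolds. In the language of \cite{DMM}, the knot $C$ is then a seiferter.

\begin{corollary}\label{cor:seiferter}
Suppose that $K(p)$ is a prism manifold, and that a core of it is represented by a knot in $E(K)$ which is trivial in $S^3$. Then the conclusion of Theorem~\ref{MainThm}\,(2) holds.
\end{corollary}

The criterion can also be tested inside the prism manifold. Recall that the twisted $I$-bundle over the Klein bottle fibers over the circle, and that the pages are annuli made of $I$-fibers.

\begin{corollary}\label{cor:annulus}
Let $K$ be a knot of genus $g$ such that $K(p)$ is a prism manifold. Suppose that $K^*$ lies in the twisted $I$-bundle, and meets a page in $m$ points with algebraic intersection number $d$. If $2m<p$ and $2|d|<p-2g$, then the conclusion of Theorem~\ref{MainThm}\,(2) holds.
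\end{corollary}

\begin{remark}
These are partial results, and they settle neither conjecture. We do not prove that a core as in Theorem~\ref{MainThm} exists. Indeed $k$ is at least the absolute value of the linking number of $C$ and $K$, whose residue modulo $p$ is fixed by the homology class of $C$. So the theorem says nothing when every core has a large residue.
\end{remark}

Several of the tools are borrowed. Thin position is due to Gabai \cite{Gabai3}. The use of Scharlemann cycles goes back to Scharlemann and to \cite{CGLS}, and finding them inside a disk cut off by edges with a common label follows Hayashi and Motegi \cite{HayashiMotegi}. Matignon and Sayari \cite{MatignonSayari} applied such counts to Seifert surfaces. It is known from sutured manifold theory that a surface of small Euler characteristic forces wrapping and winding numbers to agree; see Scharlemann \cite{Scharlemann}, Taylor \cite{Taylor}, and Baker and Taylor \cite{BakerTaylor}. Proposition~\ref{prop:braid} is a version of this for fibrations. Proposition~\ref{prop:bridge} extends the argument that Gabai \cite{GabaiTori} gave for planar surfaces in a solid torus.

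We prove these two propositions in Sections \ref{sec2} and \ref{sec3}. Section \ref{sec4} deduces Theorem~\ref{MainThm} and the corollaries from them.

\section{Small surfaces and closed braids}\label{sec2}

Let $W$ be a compact orientable $3$-manifold whose boundary is a torus. Let $\pi\colon W\to\R/\Z$ be a fibration with connected pages $F_\theta=\pi^{-1}(\theta)$, each homeomorphic to $F$. Let $J$ be a knot in the interior of $W$ on which $\pi$ has non-zero degree $d$, and orient $J$ so that $d>0$. We call $J$ a \textit{closed braid} if it is transverse to all the pages.

A \textit{$p$-surface} for $J$ is a compact, connected, oriented surface $S$, properly embedded in $W\setminus \operatorname{int}N(J)$, such that $\lambda=S\cap\partial N(J)$ consists of parallel, coherently oriented curves that meet a meridian of $J$ in $p>0$ points in total.

In this section we prove the following.

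\begin{proposition}\label{prop:braid}
If $J$ has a $p$-surface $S$ with $-\chi(S)<p$, then $J$ is isotopic in $W$ to a closed braid.
\end{proposition}

We begin by normalizing $S$ along $\partial W$. Cap off the inessential boundary curves, and join adjacent curves of opposite orientation by annuli. This does not decrease $\chi(S)$, and it leaves a family of coherently oriented curves on $\partial W$.

The boundary of $S$ and the boundary of a punctured page have algebraic intersection number zero. The torus $\partial N(J)$ contributes $\pm dp\neq0$ to this number. Hence $S\cap\partial W$ is non-empty, and we may take it transverse to the pages.

Suppose that $F_\theta$ is transverse to $J$ and $S$, and meets $\lambda$ minimally. We call the disks of $F_\theta\cap N(J)$ \textit{vertices}. Each is positive or negative according to the sign of the intersection with $J$. We call the arcs of $S\cap F_\theta$ \textit{edges}, and the arcs into which $F_\theta$ cuts $\lambda$ \textit{corners}.

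The two ends of an edge are intersection points of opposite sign. All the ends on $\partial W$ have the same sign, and since $d>0$ this is the sign found at negative vertices. Therefore:
\begin{equation}\label{parity}
\text{every edge joins a positive vertex to a negative vertex or to $\partial W$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:braid}]
Assume that $J$ is not isotopic to a closed braid. Consider the positions of $J$ in which $\pi|_J$ is a Morse function with distinct critical values. For a regular value $\theta$ put $n(\theta)=|J\cap F_\theta|$. Let $M$ be the maximum of $n$, and let $c$ be the number of intervals of regular values on which $n=M$. Choose a position that minimizes $(M,c)$ lexicographically.

Let $I$ be one of these $c$ intervals. Then $J$ has a local minimum at the lower end of $I$ and a local maximum at the upper end. In particular $M\ge d+2\ge3$, and each page over $I$ has a negative vertex.

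Say that $\theta\in I$ is \textit{high} if an edge of $S\cap F_\theta$ and a single corner bound a disk in $S$, and the corner leaves $F_\theta$ on the upper side. Define \textit{low} in the same way, using the lower side.

\begin{claim}\label{clm:level}
After an isotopy of $S$, some $\theta\in I$ is a regular value of $\pi|_S$ and is neither high nor low.
\end{claim}

\begin{proof}
We follow \cite[Section 4]{Gabai3}. Near the maximum at the top of $I$, the knot $J$ and a level arc bound a small disk. Rotate $S$ about $J$ so that one of its $p$ sheets contains this disk, and do the same near the minimum. Taking $N(J)$ thin, we obtain a closed interval $I'\subset I$ whose upper end is high and whose lower end is low. We may assume that, over $I'$, the curves $\lambda$ are transverse to the pages and $\pi|_S$ is Morse with distinct critical values.

Suppose that every regular value in $I'$ is high or low. Then either one value is both, or there is a saddle of $\pi|_S$ with a low value just below it and a high value just above it. In each case we obtain a high disk $D_h$ and a low disk $D_l$, with edges $a_h$ and $a_l$.

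The corners of these disks run along different arcs $J_h$ and $J_l$ of $J$. Since $M\ge3$, these arcs end on at most one common strand of $J\cap\pi^{-1}(I')$. It follows that $a_h$ and $a_l$ are disjoint and that neither has an end in the other disk. So $D_h\cap D_l=\emptyset$.

In the case of a saddle, the upper curves of intersection are obtained from the lower ones by a band move. As $S$ is oriented, both ends of the band lie on the same side of the lower curves. Push the upper curves slightly to that side. Then $a_h$ and $a_l$ project to disjoint arcs of a punctured page, just as they do in the first case.

Isotope $J$ across $D_h$ and $D_l$, replacing $J_h$ by $a_h$ and $J_l$ by $a_l$. If these arcs end on a common strand, their union with that strand can be made monotone. Otherwise turn $a_h$ into a single maximum and $a_l$ into a single minimum, with the maximum below the minimum.

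Now $n$ has increased nowhere, it is less than $M$ throughout $I$, and all the new critical values lie in $I$. Hence either $J$ has become a closed braid or $(M,c)$ has decreased. This is a contradiction.
\end{proof}

Fix such a value $\theta$, and identify $F$ with $F_\theta$.

\begin{claim}\label{clm:cycle}
There is a disk $f\subset S$ bounded by $\ell\ge2$ edges and $\ell$ corners, such that the interior of $f$ meets $F$ only in closed curves, and all the corners run along one arc $H$ of $J\setminus F$ in the same direction.
\end{claim}

\begin{proof}
Label the vertices $0,1,\dots,M-1$ in the order in which $\lambda$ passes them, starting from a negative vertex. By \eqref{parity}, there are exactly $p$ edges at the vertex $0$, and their other ends lie on $\lambda$.

Cut $S$ along these $p$ edges. The result has Euler characteristic $\chi(S)+p>0$, so it has a disk component $\Delta$. Since $S$ is connected, $\partial\Delta$ is made up alternately of cut edges and arcs of $\lambda$. The label $0$ does not occur in the interior of these arcs. When it occurs at the terminal point of one of them, we read it as $M$.

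Suppose that $r$ edges lie inside $\Delta$. They divide $\Delta$ into $r+1$ disks. Go around the boundary of one of these disks in the positive direction. The label increases by one along each corner, and changes by a non-zero amount along each edge.

Along an edge of $\partial\Delta$ the label decreases, because such an edge starts at $M$ or ends at $0$. An inner edge is traversed in opposite directions by the two adjacent disks, so the label increases along it for just one of them. Thus there is a disk $f$ for which the label decreases along every edge.

The total change around $\partial f$ is zero, so every edge of $f$ lowers the label by exactly one. Hence all the corners of $f$ carry the same pair of consecutive labels. The two vertices concerned have opposite signs by \eqref{parity}, so the corners begin and end on the same side of $F$. If $f$ had only one corner, then $\theta$ would be high or low.
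\end{proof}

It remains to exclude this disk, which is a Scharlemann cycle. Cut $W$ along $F$ to obtain $F\times[0,1]$. We may suppose that both ends of $H$ lie in $F\times\{0\}$. Let $f_0$ be the piece of $f$ that contains $\partial f$, after $f$ is cut along $F$. The other boundary curves of $f_0$ are null-homotopic in $W$, and hence in $F$.

Join the ends of $H$ in $F\times\{0\}$ to form a loop $x$. In the homology of $(F\times\{0\})\cup N(H)$ we have $[\partial f]=\ell x+v$ for some $v\in H_1(F)$.

Cap off $F$ to get a closed surface $\widehat F$. Embed $\widehat F\times[0,1]$ in $S^3$ as a collar of a Heegaard surface, in such a way that $v$ dies in the handlebody next to $\widehat F\times\{0\}$. This is possible because the image of $v$ in $H_1(\widehat F)$ is zero or a multiple of a non-separating simple closed curve. Let $Z$ be the closure of $S^3\setminus(F\times[0,1])$, and put
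\[
X=Z\cup N(H)\cup f_0 .
\]

The surface $f_0$ shows that $\ell x=0$ in $H_1(X)$. On the other hand, the boundary map
\[
\Z\cong H_2(X,Z\cup N(H))\longrightarrow H_1(Z\cup N(H),Z)\cong\Z
\]
is multiplication by $\pm\ell$. So $x$ has order $\ell$ in $H_1(X,Z)$, and thus also in $H_1(X)$. But by Alexander duality, the first homology of a compact polyhedron in $S^3$ has no torsion. This contradiction proves Proposition~\ref{prop:braid}.
\end{proof}

\section{Counting the saddles}\label{sec3}

We keep the notation of Section~\ref{sec2}. In this section we prove the following.

\begin{proposition}\label{prop:bridge}
Suppose that $F$ is a disk or an annulus, and that $p\ge2$. Let $S$ be a $p$-surface for $J$ such that $\lambda$ is connected and meets some longitude of $J$ exactly once. If
\[
-\chi(S)\le p-2+\chi(F),
\]
then $J$ is isotopic in $W$ to a union $b\cup a$, where $b$ is an arc in $\partial W$ and $a$ is a properly embedded arc that is properly isotopic into a page.
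\end{proposition}

\begin{proof}
By Proposition~\ref{prop:braid} we may assume that $J$ is a closed braid. Then $\pi$ restricts to a fibration of $W\setminus\operatorname{int}N(J)$.

Among the $p$-surfaces with the given $\lambda$, choose $S$ with the largest Euler characteristic, and then with the fewest boundary components. Then $S$ is normalized along $\partial W$ as in Section~\ref{sec2}. It is also incompressible, since after a compression the component containing $\lambda$ would have larger Euler characteristic.

We use the following theorem of Thurston \cite[Theorem 4]{Thurston}. An incompressible surface in a compact orientable $3$-manifold that fibers over the circle is isotopic either to a page, or to a surface whose interior tangencies with the pages are all saddles and each of whose boundary curves lies in a page or is transverse to the pages.

In our case $\partial S$ is transverse to the pages. We may assume that different saddles lie in different pages. By the Poincar\'e--Hopf formula, the number of saddles is
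\[
s=-\chi(S)\le p-2+\chi(F).
\]

Parametrize $\lambda$ by $\R/p\Z$ so that $\pi(\sigma)=d\sigma$ modulo $1$. Two points of $\lambda$ then lie on the same vertex exactly when they differ by an integer. Since $\lambda$ meets a longitude once, $\sigma+1$ is the point of $\lambda$ that follows $\sigma$ in a fixed direction around that vertex. Let $\gamma_\sigma$ be the arc of the boundary of the vertex that runs from $\sigma$ to $\sigma+1$ in this direction. We call it a \textit{gap}. The simple closed curve
\[
J_\sigma=[\sigma,\sigma+1]\cup\gamma_\sigma\subset\partial N(J)
\]
is a longitude, so it is isotopic to $J$.

The pages induce an oriented singular foliation of $S$. All the vertices are now positive, so we can orient the leaves to start on $\lambda$ and end on $\partial W$. Let $\Pi\subset\lambda$ be the set of points that lie on singular leaves. A saddle has two incoming separatrices, and therefore
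\begin{equation}\label{prongs}
|\Pi|\le 2s .
\end{equation}
For $\sigma\notin\Pi$, the leaf through $\sigma$ is an arc $\alpha_\sigma$ from $\lambda$ to $\partial W$. The leaves through a closed interval that misses $\Pi$ fill out an embedded rectangle in $S$.

Consider a punctured page that contains no saddle. It contains $dp$ of the arcs $\alpha_\sigma$, and $dp$ gaps. Cut it along these arcs, ignoring any closed curves of intersection with $S$. Say that $\sigma$ is \textit{good} if the region containing $\gamma_\sigma$ is a disk with no other gap. That region is then a rectangle whose sides are $\alpha_\sigma$, $\gamma_\sigma$, $\alpha_{\sigma+1}$ and an arc of $\partial W$.

\begin{claim}\label{clm:bad}
The points of $\R/p\Z$ that are not good form a set of measure at most $2-2\chi(F)/d$.
\end{claim}

\begin{proof}
Fix a page that contains no saddle. Let $e(Q)\ge1$ be the number of gaps in a region $Q$. We have
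\[
\sum_Q e(Q)=dp
\qquad\text{and}\qquad
\sum_Q\chi(Q)=\chi(F)-d+dp .
\]
Hence the non-negative integers $e(Q)-\chi(Q)$ add up to $d-\chi(F)$.

Unless $Q$ is a disk with one gap, $e(Q)\le 2\,(e(Q)-\chi(Q))$. So this page contains at most $2(d-\chi(F))$ points that are not good. The map $\pi|_\lambda$ multiplies lengths by $d$, and so the claim follows by integrating over the pages.
\end{proof}

Let $\nu(\sigma)$ be the number of points of $\Pi$ in the open interval $(\sigma,\sigma+1)$.

\begin{claim}\label{clm:window}
There is a point $\sigma$ such that either $\nu(\sigma)=0$, or $\nu(\sigma)=1$ and $\sigma$ is good.
\end{claim}

\begin{proof}
Suppose that $\nu\ge1$ everywhere, and let $\mu_1$ be the measure of the set on which $\nu=1$. By \eqref{prongs},
\[
2p-\mu_1\le\int_{\R/p\Z}\nu=|\Pi|\le 2s .
\]
Thus $\mu_1\ge 2(p-s)\ge 4-2\chi(F)$. If $F$ is a disk, this reads $\mu_1\ge 2>2-2/d$. If $F$ is an annulus, it reads $\mu_1\ge4>2$. In both cases Claim~\ref{clm:bad} gives a good point with $\nu=1$.
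\end{proof}

Fix such a point $\sigma$ and a small $\varepsilon>0$. We now construct a rectangle $R$ with one side on $J_\sigma$ and the opposite side on $\partial W$.

If $\nu(\sigma)=0$, let $R$ be the union of the leaves through $[\sigma+\varepsilon,\sigma+1-\varepsilon]$.

Otherwise let $\tau$ be the point of $\Pi$ in $(\sigma,\sigma+1)$. Let $R$ be the union of three rectangles:
\begin{itemize}
\item the leaves through $[\tau+\varepsilon,\sigma+1]$;
\item the region containing $\gamma_\sigma$;
\item the leaves through $[\sigma,\tau-\varepsilon]$.
\end{itemize}
The interior of the second rectangle misses every arc $\alpha_{\sigma'}$. So $R$ is embedded.

In both cases $R$ meets $\partial N(J)$ in one side, which is a subarc of $J_\sigma$. It meets $\partial W$ in the opposite side $b$, and its two remaining sides are leaves. Isotope $J_\sigma$ across $R$. We obtain $b\cup a$, where $a$ consists of these two leaves and the part of $J_\sigma$ outside $R$.

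The arc $a$ lies in a thin product $F\times[0,1]$ between two nearby pages, and $\pi$ is weakly monotone along it. After a small perturbation, $a$ is the graph of a path in $F$ with both ends on $\partial F$. A homotopy of such paths gives a proper isotopy of their graphs. In a disk or an annulus, every such path is properly homotopic to an embedded arc, and the graph of an embedded arc can be flattened into a page. This proves Proposition~\ref{prop:bridge}.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $V$ be a thin tubular neighborhood of $C$, and let $W=K(p)\setminus\operatorname{int}V$. Then $W$ fibers over the circle. The pages are disks in case (1) and annuli in case (2). Put $J=K^*$, and recall that $J$ generates $H_1(K(p))\cong\Z/p\Z$.

We first check that $d\ne0$. In case (1), if $d=0$ then $J$ is null-homologous in $W$, which is impossible.

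In case (2), let $B$ be the Klein bottle that forms the zero section of $W$. It is one-sided, so it is non-zero in $H_2(K(p);\Z/2\Z)$. Hence it meets the generator $J$ an odd number of times. A loop in $W$ meets $B$ an odd number of times exactly when its projection to $B$ reverses orientation, that is, when its degree is odd. So $d$ is odd.

The surface $S=\Sigma\setminus\operatorname{int}V$ is a $p$-surface for $J$. Its boundary $\lambda$ on $\partial N(J)$ is the preferred longitude of $K$. This curve meets the meridian of $K$ once, and that meridian is a longitude of $J$. Moreover
\[
-\chi(S)=2g-1+k ,
\]
which is at most $p-1$ in case (1) and at most $p-2$ in case (2). Thus Proposition~\ref{prop:bridge} applies, and $J$ is isotopic to $b\cup a$.

Push the interior of $b$ into $V$. Then $b$ is a boundary-parallel arc in $V$, and its exterior $H_V$ in $V$ is a genus two handlebody. Let $H_W$ be the exterior of $a$ in $W$.

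In case (1), the arc $a$ is properly isotopic into a meridian disk of $W$. So it is boundary-parallel, and $H_W$ is a genus two handlebody.

In case (2), the arc $a$ is not boundary-parallel, for otherwise $J$ could be moved off $B$. So it is properly isotopic to a spanning arc of a page, which is an $I$-fiber. Therefore $H_W$ is an $I$-bundle over a once-punctured Klein bottle, and is again a genus two handlebody. The zero section of $H_W$ is a once-punctured Klein bottle in $E(K)$ with boundary slope $p$.

We now have $E(K)=H_V\cup H_W$. The torus $\partial E(K)$ is divided into two annuli $A_V\subset\partial H_V$ and $A_W\subset\partial H_W$, both of slope $p$. Since $p$ is an integer, $N(K)$ is a product region between these annuli. Hence
\[
S^3=H_V\cup\bigl(H_W\cup N(K)\bigr)
\]
is a genus two Heegaard splitting. The core of $A_V$ is a copy of $K$ on the Heegaard surface, with surface slope $p$.

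Attaching a $2$-handle along this curve gives $V$ on one side and $W$ on the other. In case (1) both are solid tori. In case (2), $W$ is Seifert fibered over the disk with two exceptional fibers of order two. This proves Theorem~\ref{MainThm}.
\end{proof}

For the corollaries we need two facts from Heegaard Floer homology. A manifold with finite fundamental group is an L-space \cite[Proposition 2.3]{OzsvathSzabo}. A knot with a non-trivial L-space surgery is fibered \cite[Corollary 1.3]{Ni}, and either it or its mirror image supports the tight contact structure on $S^3$ \cite{Hedden}.

\begin{proof}[Proof of Corollary \ref{cor:seiferter}]
Let $C$ be the given trivial knot, let $U$ be its exterior in $S^3$, and let $W$ be its exterior in $K(p)$. Thus $W$ is obtained by surgery on $K$ in the solid torus $U$.

Let $K_n$ be the knot obtained by twisting $K$ along $C$ $n$ times. Each $K_n$ has an integral surgery that is a Dehn filling of $W$, and the filling slopes are pairwise distinct. All but two Dehn fillings of $W$ have finite fundamental group. So infinitely many of the $K_n$, or of their mirror images, are tight fibered knots.

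By a theorem of Baker and Motegi \cite{BakerMotegi}, this implies that the wrapping number of $K$ in $U$ equals its winding number $w$. (When the wrapping number is at most one, the equality is automatic.) We have $w>0$, since $\partial W$ is incompressible. So some meridian disk of $U$ meets $K$ in $w$ points of the same sign. Let $D$ be its intersection with $U\cap E(K)$.

Let $x$ denote the Thurston norm of $U\cap E(K)$. Choose a Seifert surface $\Sigma$ for $K$, and put $\Sigma_0=\Sigma\cap U$. Orient $D$ so that, for $j\ge1$, the class $[\Sigma_0]+j[D]$ has boundary slope $-jw$ on $\partial E(K)$. Then
\[
x\bigl([\Sigma_0]+j[D]\bigr)\le x([\Sigma_0])+j(w-1).
\]

Take a norm-minimizing surface in this class with a single boundary curve on $\partial E(K)$, and let $S$ be the component containing that curve. Then $S$ is a $(p+jw)$-surface for $K^*$ in $W$, and its boundary meets the meridian of $K$ once. For large $j$ we have $-\chi(S)\le (p+jw)-2$.

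As before, the degree of $K^*$ is odd. So Proposition~\ref{prop:bridge} applies, and the rest of the proof of Theorem~\ref{MainThm} is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:annulus}]
Let $W$ be the twisted $I$-bundle, and let $C$ be the core of the complementary solid torus. We have
\[
\pi_1(W)=\langle u,t\mid tut^{-1}=u^{-1}\rangle,
\]
and $\pi_1(\partial W)$ is generated by $u$ and $t^2$. The boundary of a page consists of two coherently oriented curves of slope $u$.

If the meridian of $C$ is $u^it^{2j}$, then $H_1(K(p))$ has order $4|j|$. Hence $p=4|j|$, and the boundary of a page meets the meridian of $C$ in $2|j|=p/2$ points.

We now exchange the roles of the two knots. The exterior $E(K)$ fibers over the circle, and its page $\Sigma$ has genus $g$. The given annulus, with $m$ disks removed, is a $(p/2)$-surface $S$ for $C$ in $E(K)$. It satisfies $-\chi(S)=m<p/2$.

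Compare the intersections of $\partial S$ with the boundary of the punctured surface $\Sigma$ on the two boundary tori. This gives
\[
|C\cdot\Sigma|\cdot\frac p2=|d|\,p .
\]
So $|C\cdot\Sigma|=2|d|$, which is non-zero because $d$ is odd.

By Proposition~\ref{prop:braid}, the knot $C$ is isotopic in $E(K)$ to a closed braid. It then meets $\Sigma$ in exactly $2|d|<p-2g$ points, and Theorem~\ref{MainThm}\,(2) applies.
\end{proof}

\begin{remark}
Our method does not reach the finite surgeries of tetrahedral, octahedral or icosahedral type. Proposition~\ref{prop:braid} still applies to the exterior of an exceptional fiber in such a manifold. However, the pages are then neither disks nor annuli, and an arc in a page need not have a handlebody as its exterior.
\end{remark}

\end{document}
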